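\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newenvironment{definition}{\begin{defi}\rm}{\end{defi}}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}

\def\bsq{\hfill$\blacksquare$\medskip}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\T{\mathcal T}
\def\E{\mathcal E}
\def\CCC{{\mathbb C}}
\def\PT{Property (T)}
\def\eps{\varepsilon}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\ga{\gamma}

\begin{document}

\title{From central vectors to invariant vectors:\\
a direct proof of Bekka's theorem on \PT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\La$ be a subgroup of a countable group $\Ga$. A theorem of Bekka
states that \PT\ for $(\Ga,\La)$ is equivalent to \PT\ for the
corresponding pair of maximal $C^*$-algebras, of reduced $C^*$-algebras,
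or of von Neumann algebras. We give a short and elementary proof, in which
the required invariant vector is obtained from a central vector by an
explicit formula. No use is made of functions of negative type, of weak
mixing, or of any characterization of \PT\ other than its definition.
\end{abstract}

\section{Introduction}
\label{S1}

Let $\Ga$ be a countable discrete group and $\La$ a subgroup. A unitary
representation $(\pi,\H)$ of $\Ga$ almost has invariant vectors if there
are unit vectors $\xi_n\in\H$ with $\Vert\pi(\ga)\xi_n-\xi_n\Vert\to0$ for
each $\ga\in\Ga$. The pair $(\Ga,\La)$ has \PT\ if every such
representation has a non-zero vector fixed by $\La$. For $\La=\Ga$, this
is Kazhdan's \PT\ for $\Ga$.

Connes and Jones \cite{CoJo} showed that, for a group with infinite
conjugacy classes (ICC), \PT\ can be read off from the von Neumann algebra
$L(\Ga)$. The ICC assumption was removed by Jolissaint \cite{Jol93}.
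Bekka \cite{Bekka} treated $C^*$-algebras and pairs, with the following
definition.

A Hilbert bimodule over a unital $C^*$-algebra $A$ is a Hilbert space with
commuting unital $*$-representations of $A$ and of its opposite algebra,
written as left and right multiplication. When $A$ is regarded as a von
Neumann algebra, both are required to be normal.

\begin{definition}
\label{Def}
Let $A$ be a unital $C^*$-algebra with a tracial state, or a finite von
Neumann algebra, and let $B$ be a subalgebra of the same kind. Given
$F\subset A$ and $\eps>0$, call a unit vector $\xi$ in a Hilbert
$A$-bimodule \emph{$(F,\eps)$-central} if $\Vert y\xi-\xi y\Vert<\eps$ for
all $y\in F$. Call a vector $\eta$ \emph{$B$-central} if $b\eta=\eta b$
for all $b\in B$. The pair $(A,B)$ has \PT\ if, for some finite $F$ and
some $\eps>0$, every bimodule with an $(F,\eps)$-central unit vector has a
non-zero $B$-central vector. The algebra $A$ has \PT\ if $(A,A)$ has it.
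\end{definition}

Let $\lambda$ be the left regular representation of $\Ga$. As usual, we
identify $C^*_{\max}(\La)$, $C^*_r(\La)$ and $L(\La)$ with the subalgebras
generated by $\La$ in $C^*_{\max}(\Ga)$, $C^*_r(\Ga)$ and $L(\Ga)$. Our
purpose is to give a simpler proof of the two main theorems of
\cite{Bekka}.

\begin{theorem}[Bekka]
\label{Single}
Let $\Ga$ be a countable discrete group, and let $A$ be a $C^*$-algebra
for which there are surjective $*$-homomorphisms
$C^*_{\max}(\Ga)\to A\to C^*_r(\Ga)$. If one of $\Ga$, $A$, $L(\Ga)$ has
\PT, then all three do.
\end{theorem}

\begin{theorem}[Bekka]
\label{Pairs}
For a subgroup $\La$ of a countable discrete group $\Ga$, these four
conditions are equivalent:
\begin{itemize}
\item[(i)] $(\Ga,\La)$ has \PT;
\item[(ii)] $(C^*_{\max}(\Ga),C^*_{\max}(\La))$ has \PT;
\item[(iii)] $(C^*_r(\Ga),C^*_r(\La))$ has \PT;
\item[(iv)] $(L(\Ga),L(\La))$ has \PT.
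\end{itemize}
\end{theorem}

The only difficult implication is from (iv) to (i). Following
\cite{CoJo}, one turns a representation $(\pi,\H)$ into a bimodule
$\ell^2(\Ga)\otimes\H$. Its $L(\La)$-central vectors are the $\La$-fixed
vectors of $\kappa\otimes\pi$, where $\kappa$ is the conjugation
representation on $\ell^2(\Ga)$. If the central vector were known to be
close to the almost central one, its component at the identity would be a
non-zero $\La$-fixed vector. This is why the stronger notions of \PT\ in
\cite{Popa} and \cite{BeNg} are easier to handle. Definition~\ref{Def}
gives no such control, and $\kappa\otimes\pi$ may have fixed vectors when
$\pi$ has none (Remark~\ref{RemEx}).

In \cite{Bekka}, the central vector is shown to give a finite
$\La$-conjugacy class, and then a finite dimensional subrepresentation of
$\pi\vert_\La$. The proof is completed by extending to pairs a theorem of
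Bekka and Valette \cite{BeVa}. That step rests on the Delorme--Guichardet
theorem for pairs, on Schoenberg's theorem, and on the affine action
attached to a function of conditionally negative type. The Bekka--Valette
theorem has other proofs. Badea and Grivaux \cite{BaGr} combine infinite
tensor products with the invariant mean on weakly almost periodic
functions and an abstract Wiener theorem. Brannan and Kerr \cite{BrKe} use
Wang's theorem and the topology of the spectrum of a $C^*$-algebra.

We replace this whole chain by the following statement, whose proof uses
only elementary Hilbert space theory.

\begin{theorem}
\label{Key}
Let $(\pi,\H)$ be a unitary representation of a countable group $\Ga$
which almost has invariant vectors. There is a unitary representation
$(U,\T)$ of $\Ga$ such that:
\begin{itemize}
\item[(a)] $U$ almost has invariant vectors;
\item[(b)] if $(\kappa,\E)$ is a unitary representation of a subgroup
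$\La$ and $\kappa\otimes U\vert_\La$ has a non-zero fixed vector, then so
does $\pi\vert_\La$.
\end{itemize}
\end{theorem}

We take for $U$ an infinite tensor product of copies of $1\oplus\pi$.
Because of the trivial summand, each tensor factor carries an equivariant
copy of $\H$, made of rank one operators. A fixed vector, evaluated on
these operators, gives a $\La$-invariant linear form on $\H$. This form is
non-zero as soon as the factor is far enough out.

Infinite tensor products go back to von Neumann \cite{vN}. The works
closest to ours are \cite{BaGr} and that of Peterson and Popa \cite{PePo}.
The latter use infinite products of completely positive maps, and of
positive definite functions in their appendix, in order to avoid functions
of negative type. They too approximate a central vector by one on which
the remote factors have little effect. Both papers argue by contradiction
from estimates on matrix coefficients. What we add is the trivial summand
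and the resulting formula (\ref{form}) for the invariant vector, which
make those estimates unnecessary.

Theorem~\ref{Key} is proved in Section~\ref{S2}. In Section~\ref{S3} we
deduce Theorems~\ref{Pairs} and~\ref{Single}; the arguments there are the
standard ones from \cite{CoJo} and \cite{Bekka}, given in full.
Section~\ref{S4}, which is not needed for the proofs, shows that the same
formula yields the Bekka--Valette theorem and a theorem of Jolissaint.
Inner products are linear in the first variable.

\section{Proof of Theorem~\ref{Key}}
\label{S2}

Enumerate $\Ga$, and choose unit vectors $\xi_n\in\H$ such that
$\Vert\pi(\ga)\xi_n-\xi_n\Vert\le2^{-n}$ for the first $n$ elements $\ga$.
Adjoin to $\H$ a fixed unit vector $\omega$, and set
$$
\K=\CCC\omega\oplus\H,\qquad \sigma=1\oplus\pi,\qquad
\theta_n=\frac{\omega+\xi_n}{\sqrt2}.
$$
The $\theta_n$ are unit vectors, and
$\sum_n\Vert\sigma(\ga)\theta_n-\theta_n\Vert<\infty$ for every
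$\ga\in\Ga$.

Let $\T=\bigotimes_{n\ge1}(\K,\theta_n)$. This is the completion of the
increasing union of the spaces $\T_m=\K^{\otimes m}$, where
$\zeta\in\T_m$ is identified with $\zeta\otimes\theta_{m+1}\in\T_{m+1}$.
For an operator $x$ on $\K$, write $x^{(n)}$ for $x$ acting on the $n$-th
factor of $\T$. The unitary representations
$U_n(\ga)=\sigma(\ga)^{(1)}\cdots\sigma(\ga)^{(n)}$ satisfy
\begin{equation}
\label{step}
\Vert U_n(\ga)\zeta-U_{n-1}(\ga)\zeta\Vert
=\Vert\sigma(\ga)\theta_n-\theta_n\Vert\,\Vert\zeta\Vert,
\qquad \zeta\in\T_m,\ n>m.
\end{equation}
Hence $U_n(\ga)$ converges strongly to an isometry $U(\ga)$. Strong limits
of isometries respect products, and $U(e)=1$, so $U$ is a unitary
representation of $\Ga$.

\medskip\noindent
\emph{Proof of (a).} The unit vector $\Omega_m=\omega^{\otimes m}\in\T_m$
is fixed by $U_m$. Summing (\ref{step}), we get
$$
\Vert U(\ga)\Omega_m-\Omega_m\Vert
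\le\sum_{n>m}\Vert\sigma(\ga)\theta_n-\theta_n\Vert
\longrightarrow0\qquad(m\to\infty).
$$

\noindent
\emph{Proof of (b).} For $v\in\H$, let $a(v)$ be the operator
$z\mapsto\langle z,\omega\rangle v$ on $\K$. It is linear in $v$ and has
norm $\Vert v\Vert$. As $\omega$ is fixed, we have
$\sigma(\ga)a(v)=a(\pi(\ga)v)\sigma(\ga)$. Therefore
\begin{equation}
\label{cov}
U(\ga)\,a(v)^{(n)}=a(\pi(\ga)v)^{(n)}\,U(\ga),
\end{equation}
since this holds with $U_N$ in place of $U$ for all $N\ge n$.

Let $\eta\in\E\otimes\T$ be a unit vector fixed by
$\kappa\otimes U\vert_\La$, and define bounded linear forms on $\H$ by
\begin{equation}
\label{form}
f_n(v)=\big\langle(1\otimes a(v)^{(n)})\eta,\ \eta\big\rangle .
\end{equation}
By (\ref{cov}) and the invariance of $\eta$, we have
$f_n(\pi(\ga)v)=f_n(v)$ for $\ga\in\La$. So the vector $w_n\in\H$ with
$f_n=\langle\,\cdot\,,w_n\rangle$ is fixed by $\La$.

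To see that some $w_n$ is non-zero, choose $m$ and a unit vector
$\eta'\in\E\otimes\T_m$ with $\Vert\eta-\eta'\Vert<1/4$. For $n>m$, the
$n$-th factor of $\eta'$ is $\theta_n$, so that
\begin{equation}
\label{half}
\big\langle(1\otimes a(v)^{(n)})\eta',\ \eta'\big\rangle
=\langle\theta_n,\omega\rangle\langle v,\theta_n\rangle
=\tfrac12\langle v,\xi_n\rangle .
\end{equation}
Taking $v=\xi_n$ gives
$|f_n(\xi_n)-\tfrac12|\le2\Vert\eta-\eta'\Vert<\tfrac12$. Thus $w_n\ne0$.
\bsq

\section{Proof of Theorems~\ref{Single} and~\ref{Pairs}}
\label{S3}

We begin with the fact that \PT\ passes to homomorphic images.

\begin{lemma}
\label{Push}
Let $(A_1,B_1)$ and $(A_2,B_2)$ be as in Definition~\ref{Def}, the first
being a pair of $C^*$-algebras. Let $q:A_1\to A_2$ be a unital
$*$-homomorphism such that $q(B_1)$ is dense in $B_2$, for the norm or, in
the von Neumann case, for the weak-$*$ topology. Then \PT\ for $(A_1,B_1)$
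implies \PT\ for $(A_2,B_2)$.
\end{lemma}

\noindent
\emph{Proof.} Let $(F,\eps)$ be given by \PT\ for $(A_1,B_1)$. An
$A_2$-bimodule with a $(q(F),\eps)$-central unit vector is an
$A_1$-bimodule through $q$, so it has a non-zero $q(B_1)$-central vector
$\eta$. The set $\{x\in A_2: x\eta=\eta x\}$ is norm closed, and weak-$*$
closed in the von Neumann case by normality. Hence it contains $B_2$.
\bsq

We now prove Theorem~\ref{Pairs}. Suppose that (ii) fails. For each finite
$S\subset\Ga$ and each $k\ge1$, pick a $C^*_{\max}(\Ga)$-bimodule with an
$(S,1/k)$-central unit vector and no non-zero $C^*_{\max}(\La)$-central
vector. On the direct sum of these bimodules, $\Ga$ acts by
$\xi\mapsto\ga\xi\ga^{-1}$, and this representation almost has invariant
vectors. The components of a $\La$-fixed vector are
$C^*_{\max}(\La)$-central, hence zero. So (i) fails. This proves that (i)
implies (ii).

Lemma~\ref{Push}, applied to the canonical maps
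$C^*_{\max}(\Ga)\to C^*_r(\Ga)\to L(\Ga)$, shows that (ii) implies (iii)
and that (iii) implies (iv).

Assume (iv). Let $\pi$ be a unitary representation of $\Ga$ which almost
has invariant vectors. Let $(U,\T)$ be given by Theorem~\ref{Key}, with
almost invariant unit vectors $\Omega_m$.

The standard right action $r$ of $L(\Ga)$ on $\ell^2(\Ga)$ is normal, and
satisfies $r(\lambda(\ga))\delta_x=\delta_{x\ga}$ and
$r(y)\delta_e=y\delta_e$. Let $W$ be the unitary operator on
$\ell^2(\Ga)\otimes\T$ given by
$W(\delta_x\otimes\zeta)=\delta_x\otimes U(x)\zeta$. Define normal left
and right actions of $L(\Ga)$ on this space by
$$
y\cdot\xi=W(y\otimes1)W^*\xi,\qquad \xi\cdot y=(r(y)\otimes1)\xi .
$$
On group elements, they read
\begin{equation}
\label{bimod}
\lambda(\ga)\cdot(\delta_x\otimes\zeta)=\delta_{\ga x}\otimes U(\ga)\zeta,
\qquad
(\delta_x\otimes\zeta)\cdot\lambda(\ga)=\delta_{x\ga}\otimes\zeta .
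\end{equation}
So the two actions commute on generators, hence everywhere by normality,
and we have a Hilbert $L(\Ga)$-bimodule. For $y\in L(\Ga)$,
$$
\Vert y\cdot(\delta_e\otimes\Omega_m)-(\delta_e\otimes\Omega_m)\cdot y\Vert^2
=\sum_{x\in\Ga}|(y\delta_e)(x)|^2\,\Vert U(x)\Omega_m-\Omega_m\Vert^2 ,
$$
which tends to $0$ by dominated convergence. By (iv), there is a non-zero
$L(\La)$-central vector $\eta$. By (\ref{bimod}), $\eta$ is fixed by
$\kappa\otimes U\vert_\La$, where
$\kappa(\ga)\delta_x=\delta_{\ga x\ga^{-1}}$ for $\ga\in\La$.
Theorem~\ref{Key}(b) now gives a non-zero $\La$-fixed vector for $\pi$.
This proves (i), and completes the proof of Theorem~\ref{Pairs}.
\bsq

For Theorem~\ref{Single}, note that $A$ inherits a tracial state from
$C^*_r(\Ga)$. By Lemma~\ref{Push}, \PT\ passes from left to right along
$$
C^*_{\max}(\Ga)\to A\to C^*_r(\Ga)\to L(\Ga).
$$
By Theorem~\ref{Pairs} with $\La=\Ga$, \PT\ for either end of this chain
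is equivalent to \PT\ for $\Ga$. The theorem follows.
\bsq

\section{Some remarks}
\label{S4}

\begin{remark}
\label{RemEx}
One cannot take $U=\pi$ in Theorem~\ref{Key}, even for the conjugation
representation $\kappa$. Let $\Ga=\La=\bigoplus_{n\ge1}S_3$, let $\chi_n$
be the sign of the $n$-th coordinate, and let $\pi=\bigoplus_n\chi_n$.
Then $\pi$ almost has invariant vectors, and has no non-zero fixed vector.
But if $c$ is a $3$-cycle in the first summand, then
$\delta_c-\delta_{c^{-1}}$ is fixed by $\kappa\otimes\chi_1$.
\end{remark}

\begin{remark}
The fixed vectors $w_n$ recover the vectors $\xi_n$ asymptotically.
Indeed, (\ref{half}) gives
$\Vert2w_n-\xi_n\Vert\le4\Vert\eta-\eta'\Vert$ for $n>m$, and $\eta'$ may
be taken arbitrarily close to $\eta$. Hence
$\Vert2w_n-\xi_n\Vert\to0$.

With $\kappa$ trivial, we obtain Jolissaint's theorem \cite{Jol05} for
countable groups. If $(\Ga,\La)$ has \PT\ and $\delta>0$, then there are a
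finite set $S$ and $\eps>0$ such that, in any unitary representation, a
unit vector moved by less than $\eps$ by each element of $S$ is within
$\delta$ of a $\La$-fixed vector. Otherwise, we could take for $\pi$ a
direct sum of counterexamples, and choose all the $\xi_n$ at distance at
least $\delta$ from the $\La$-fixed vectors.
\end{remark}

\begin{remark}
Theorem~\ref{Key} holds for a $\sigma$-compact locally compact group $G$
and a closed subgroup $H$, almost invariance being uniform on compact
sets. Take increasing compact sets $Q_n$ whose interiors cover $G$, and
ask that $\Vert\pi(g)\xi_n-\xi_n\Vert\le2^{-n}$ on $Q_n$. The limits
defining $U$ and proving (a) are then uniform on compact sets. In
particular $U$ is strongly continuous. The proof of (b) is unchanged.

This contains the Bekka--Valette theorem for pairs proved in \cite{Bekka}.
Suppose that every representation of $G$ which almost has invariant
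vectors has a non-zero finite dimensional $H$-invariant subspace. Given
$\pi$ almost having invariant vectors, let $V$ be such a subspace for $U$,
with orthonormal basis $(v_i)$. Then $\sum_i\overline{v_i}\otimes v_i$ is
a non-zero $H$-fixed vector in $\overline V\otimes\T$. By (b), $\pi$ has a
non-zero $H$-fixed vector. So $(G,H)$ has \PT.
\end{remark}

\end{document}
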